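\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Complete subvarieties and Heegner divisors]{Complete subvarieties in the complement\\ of a Heegner divisor}
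\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Several classical affine moduli spaces are complements of Heegner divisors in arithmetic quotients of a complex ball. We study the complement of the Heegner divisor defined by the vectors of norm one, in any dimension $n$. For CM fields satisfying a parity condition at $2$, we prove that its general point lies on a complete subvariety whose codimension is bounded independently of $n$ and of the lattice. For Eisenstein lattices the codimension is at most $9$, and at most $2$ if the lattice is unimodular and $n\equiv2\pmod 6$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
An integral hermitian lattice $L$ of signature $(n,1)$ over a CM field $E$ determines a complex $n$-ball $\B$ and a quasi-projective variety
$$\cM=\B/\Gamma,\qquad \Gamma=U(L).$$
The hyperplanes orthogonal to vectors of $L$ map to the \emph{Heegner divisors} of $\cM$. S. Kond\=o \cite{K} identified the moduli space of smooth plane quartics with the complement of two such divisors, and M. Artebani \cite{A} found the meaning of the remaining ones in terms of quartics. The simplest Heegner divisor, which we call \emph{principal} and denote by $\cD$, is defined by the vectors of norm one (more precisely, by the positive unimodular sublattices of rank one). For the unimodular Eisenstein lattice, $\cM\setminus\cD$ is the moduli space of Picard curves if $n=2$ and of smooth cubic surfaces if $n=4$ \cite{ACT}.

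These moduli spaces are affine, so their complete subvarieties are points. How large a complete subvariety can be is a classical question about any moduli space. Its dimension is at most $g-2$ in $\cM_g$ \cite{Di}, and at most $g-1$ in $\mathcal A_g$ if it contains a very general point \cite{GMST}. In both cases the codimension tends to infinity with $g$. For complements of Heegner divisors, automorphic forms give obstructions \cite{BKPS}. The constructions known to us either work inside a smaller Shimura variety, as in \cite{BKPS,DM,Fl}, or take linear sections of a compactification with small boundary. The natural compactification of $\cM\setminus\cD$ is that of E. Looijenga \cite{Lo}. Its boundary contains a divisor as soon as $n$ branches of $\cD$ meet at a point, and then its linear sections do not even give a complete curve.

We prove that $\cM\setminus\cD$ nevertheless has very large complete subvarieties. Assume that $E$ satisfies the parity condition of Definition \ref{oddfield}, which for a quadratic field says that $2$ is inert. Let $p$ be an odd prime which splits completely in $E$. Then, \emph{for every $n\geq2$ and every $L$, the general point of $\cM\setminus\cD$ lies on a complete subvariety $Y\subset\cM\setminus\cD$ with}
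$$\codim Y\leq (p+1)^{[E:\Q]/2}+1.$$
This applies to compact and to non-compact ball quotients.

The proof uses holomorphic one-forms on finite covers of $\cM$ obtained from theta functions. Such forms are due to D. Kazhdan \cite{Ka} and G. Shimura \cite{Sh}, and we follow Shimura's idea of taking derivatives of Riemann's theta function. The new point is that, for a suitable choice of characteristics, each form vanishes on all the branches of $\cD$ which satisfy a linear condition modulo $p$. A bounded number of forms then accounts for all branches, and $Y$ is cut out by means of the corresponding Albanese maps.\\

Here is the plan of the paper.

The first section fixes the notation for CM fields, lattices and ball quotients.

In the second section we construct the one-forms and compute the action of isometries on them.

The third section gives a criterion for a form to vanish on a branch of $\cD$, together with an existence result for non-zero forms.

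The main result, Theorem \ref{main}, is proved in the fourth section.

The last section contains examples. In particular we continue the series which starts with Picard curves and cubic surfaces, and show that for $n\equiv2\pmod6$ a single morphism to an abelian variety contracts all the branches of $\cD$.

The facts on theta functions which we need are collected in the Appendix.

\section{Notation and Preliminaries}
Let $E$ be a CM field with ring of integers $\cO$ and different $\fd$ over $\Q$. Let $F$ be its maximal real subfield and $d=[F:\Q]$.

\begin{Def}\label{oddfield}
Write $2\cO_F=\prod\fq^{e_\fq}$. The field $E$ is \emph{odd} if none of these primes ramifies in $E$ and the sum of the $e_\fq$, over the primes $\fq$ which are inert in $E$, is odd.
\end{Def}

\begin{Lem}
There are a fractional ideal $\fa$ of $E$ and an element $\delta\in E$ with $\bar\delta=-\delta$ and $\delta\fa\bar\fa=\fd^{-1}$.
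\end{Lem}
\begin{proof}
Take $\delta_0\neq0$ with $\bar\delta_0=-\delta_0$. The different of $E/F$ is generated by the elements $x-\bar x$, $x\in\cO$, so $\delta_0\fd$ is the extension of a fractional ideal of $F$. The norm map between the ideal class groups of $E$ and $F$ is surjective, since $E/F$ ramifies at infinity. Hence $\delta_0\fd\fa\bar\fa=r\cO$ for some $\fa$ and some $r\in F$. Put $\delta=\delta_0/r$.
\end{proof}

We fix $\fa$ and $\delta$, and denote by $\sigma_1,\dots,\sigma_d$ the embeddings of $E$ in $\C$ with $\im\sigma_k(\delta)<0$.\\

Let $V$ be an $E$-vector space of dimension $n+1\geq3$ with a hermitian form $h$, linear in the first variable. Let $h_k$ be the form induced on $V_k=V\otimes_{\sigma_k}\C$, so that $V_\R=V\otimes_\Q\R=\bigoplus V_k$. We say that $V$ has \emph{signature $(n,1)$} if, after renumbering, $h_1$ has signature $(n,1)$ and $h_2,\dots,h_d$ are positive definite. This will always be assumed. We will use the alternating form
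$$\langle x,y\rangle=\Tr_{E/\Q}(\delta h(x,y))=\sum_k r_k\im h_k(x,y),\qquad r_k=2|\sigma_k(\delta)|.$$

Let $L\subset V$ be an $\cO$-lattice which is \emph{integral}, i.e. $h(L,L)\subset\cO$, and let $\Gamma=U(L)$. The alternating form takes integer values on
$$\Lambda=\fa L.$$
Choose coordinates on $V_1$ with $h_1(x,x)=-|x_0|^2+|x_1|^2+\dots+|x_n|^2$. The negative lines in $V_1$ are spanned by the vectors $\tilde z=(1,z)$, where $z$ belongs to the unit ball $\B\subset\C^n$. The quotient $\cM=\B/\Gamma$ is projective if $d>1$. If $d=1$ it is the complement of finitely many cusps in its Baily--Borel compactification $\cM^*$.

\begin{Def}
A \emph{unimodular line} in $L$ is a totally positive definite submodule $P\subset L$ of rank one with $h(P,P)=\cO$. Its \emph{mirror} is
$$H_P=\{z\in\B:\ h_1(\tilde z,P)=0\}.$$
The \emph{principal Heegner divisor} $\cD\subset\cM$ is the image of the union of all mirrors.
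\end{Def}

Every vector of norm one spans a unimodular line. For any unimodular line $P$ we have $L=P\oplus P^\perp$, and $\langle\,,\,\rangle$ is unimodular on $\fa P$. Unimodular lines fall into finitely many isometry classes, and $\Gamma$ has finitely many orbits on the vectors of given non-zero norm. Thus $\cD$ is a finite union of irreducible Heegner divisors.\\

Let $\Gamma'\subset\Gamma$ be a neat subgroup of finite index and $X=\B/\Gamma'$. We put $\overline X=X$ if $d>1$. If $d=1$ we let $\overline X$ be the toroidal compactification \cite{AMRT}. It is smooth and projective, and its boundary is a disjoint union of abelian varieties $T$ of dimension $n-1$. A neighbourhood of $T$ is a disc bundle in a negative line bundle $N$ over $T$. The following fact is well known.

\begin{Lem}\label{ext}
Every holomorphic one-form on $X$ extends to $\overline X$.
\end{Lem}
\begin{proof}
Expand the form in a Laurent series along the fibres of $N$. The term of degree $k$ is a section of $\mathcal E\otimes N^{-k}$, where $\mathcal E=\Omega^1_{\overline X}(\log T)|_T$ is the extension of $\cO_T$ by $\Omega^1_T$ with class $c_1(N)$. For $k<0$ there are no such sections, since $\Omega^1_T$ is trivial and $N$ is negative. For $k=0$ the residue is zero, since $c_1(N)\neq0$.
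\end{proof}

\section{One-forms from theta functions}
\subsection{Geometric construction}
For $z\in\B$ we give $V_\R$ the complex structure which is the natural one on $\tilde z^\perp\oplus V_2\oplus\dots\oplus V_d$ and the conjugate one on $\C\tilde z$. Let $H_z$ be the orthogonal sum of $r_1h_1$ on $\tilde z^\perp$, of $-r_1\bar h_1$ on $\C\tilde z$ and of $r_kh_k$ on $V_k$, $k>1$. This is a positive definite hermitian form with $\im H_z=\langle\,,\,\rangle$.

Complex coordinates on $V_1$ for this structure are given by
\begin{equation}\label{coord}
u_0(x)=h_1(\tilde z,x),\qquad u_i(x)=x_i-z_ix_0,\quad i=1,\dots,n.
\end{equation}
Together with fixed coordinates on $V_2,\dots,V_d$ they define an isomorphism
$$u_z:V_\R\longrightarrow\C^g,\qquad g=d(n+1).$$
For fixed $x$, the vector $u_z(x)$ is holomorphic in $z$.

\begin{Def}
A \emph{theta datum} is a pair $(\Pi,\chi)$, where $\Pi\subset V$ is a full $\Z$-lattice on which $\langle\,,\,\rangle$ is integral and unimodular, and $\chi$ is a semicharacter of $\Pi$ whose values are roots of unity.
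\end{Def}

Given a theta datum, choose a symplectic basis $\lambda_1,\dots,\lambda_g,\mu_1,\dots,\mu_g$ of $\Pi$ and a characteristic $(a,b)\in\Q^{2g}$ for $\chi$, as in the Appendix. Let $\Omega_1(z)$ and $\Omega_2(z)$ be the matrices with columns $u_z(\lambda_i)$ and $u_z(\mu_i)$. Put
$$\tau=\Omega_2^{-1}\Omega_1,\qquad v=\Omega_2^{-1}u_z(x),$$
and choose a holomorphic square root of $\det\Omega_2$ on $\B$. The function
\begin{equation}\label{norm}
\vartheta_z(x)=(\det\Omega_2)^{-1/2}\exp\Big(\frac\pi2\,{}^tv(\im\tau)^{-1}v\Big)\,\theta[a,b](\tau,v)
\end{equation}
spans the space $\Theta(\Pi,\chi)$ of theta functions relative to $H_z$. We define
\begin{equation}\label{form}
\omega(\Pi,\chi)=\sum_{i=1}^n\frac{\partial\vartheta_z}{\partial u_i}(0)\,dz_i.
\end{equation}
The exponential in \eqref{norm} does not change first derivatives at $0$. Hence $\omega(\Pi,\chi)$ is a holomorphic one-form on $\B$.

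\begin{Lem}\label{choice}
A different choice of symplectic basis, characteristic or square root multiplies $\omega(\Pi,\chi)$ by a constant root of unity.
\end{Lem}
\begin{proof}
This is clear for the square root. Changing $(a,b)$ by an integer vector multiplies $\theta[a,b]$ by a root of unity. A change of symplectic basis replaces $\Omega_2$ by $\Omega_2\,{}^t(C\tau+D)$, and $(\tau,v)$ by the pair $(\tau',v')$ of Proposition \ref{transf}. By that proposition the two determinant factors cancel. So the new function \eqref{norm} is the old one times a constant root of unity and the exponential of a quadratic form in $v$. In particular it has the same divisor, so the new characteristic again corresponds to $\chi$. The quadratic factor does not affect \eqref{form}.
\end{proof}

\subsection{Isometries}
The group $\Gamma$ acts on theta data by $\gamma(\Pi,\chi)=(\gamma\Pi,\chi\circ\gamma^{-1})$.

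\begin{Prop}\label{equiv}
For $\gamma\in\Gamma$ we have $\gamma^*\omega(\gamma(\Pi,\chi))=\kappa\,\omega(\Pi,\chi)$ for some root of unity $\kappa$. Each form $\omega(\Pi,\chi)$ is invariant under a subgroup of finite index in $\Gamma$.
\end{Prop}
\begin{proof}
Define $j=j(\gamma,z)$ by $\gamma\tilde z=j\,\widetilde{\gamma z}$. By \eqref{coord} we have $u_{\gamma z}(\gamma x)=R\,u_z(x)$, where $R$ is block diagonal. Its blocks are the scalar $j^{-1}$ on $u_0$, the matrix $R_1$ of the map
$$V_1/\C\tilde z\longrightarrow V_1/\C\widetilde{\gamma z}$$
on $u_1,\dots,u_n$, and the matrices of $\gamma$ on $V_2,\dots,V_d$. Since $j\det R_1=\sigma_1(\det\gamma)$,
$$\det R=j^{-2}\prod_k\sigma_k(\det\gamma).$$
Here $\det\gamma$ is a root of unity, being an algebraic integer whose conjugates have absolute value one. Differentiating the identity which defines $j$ and reducing modulo $\widetilde{\gamma z}$, we also get
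$$d(\gamma z)=j^{-1}R_1\,dz.$$

By Lemma \ref{choice} we may compute the function $\vartheta'$ of the datum $\gamma(\Pi,\chi)$ in the basis $\gamma\lambda_i,\gamma\mu_i$, with the same characteristic. Its period matrices at $\gamma z$ are $R\Omega_1(z)$ and $R\Omega_2(z)$. Therefore
$$\vartheta'_{\gamma z}(\gamma x)=\kappa j\,\vartheta_z(x)$$
for a root of unity $\kappa$. Let $\nabla$ denote the row vector of derivatives at $0$ with respect to $u_1,\dots,u_n$. Then $(\nabla\vartheta'_{\gamma z})R_1=\kappa j\nabla\vartheta_z$, and so
$$\nabla\vartheta'_{\gamma z}\cdot d(\gamma z)=\kappa\,\nabla\vartheta_z\cdot dz.$$
This is the first assertion.

The stabilizer of $(\Pi,\chi)$ contains a congruence subgroup, so it has finite index in $\Gamma$ and is finitely generated. If $\omega(\Pi,\chi)\neq0$, the stabilizer acts on this form by a character whose values are roots of unity. Such a character has finite image.
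\end{proof}

\section{Heegner divisors and theta characteristics}
From now on $E$ is odd. Since $E/F$ is unramified over $2$, the trace $\cO\to\cO_F$ is surjective. We fix $t\in\cO$ with $t+\bar t=1$ and put
$$Q(x)=\Tr_{E/\Q}(\delta t\,h(x,x))\in\Z,\qquad \chi_0(x)=(-1)^{Q(x)},\qquad x\in\Lambda.$$

\begin{Lem}
The function $\chi_0$ is a $\Gamma$-invariant semicharacter of $\Lambda$.
\end{Lem}
\begin{proof}
Invariance is clear. Using $\bar\delta=-\delta$ and $t-\bar t=1-2\bar t$ we find
$$Q(x+y)-Q(x)-Q(y)=\Tr_{E/\Q}(\delta(t-\bar t)h(x,y))\equiv\langle x,y\rangle\pmod2.\qedhere$$
\end{proof}

For a unimodular line $P$, the torus $P_\R/\fa P$ with its natural complex structure is a principally polarized abelian variety of dimension $d$. The parity condition on $E$ is used only in the next lemma.

\begin{Lem}\label{odd}
For every unimodular line $P$, the functions in $\Theta(\fa P,\chi_0)$ are odd.
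\end{Lem}
\begin{proof}
By Lemma \ref{parity} we have to show that the sum of $\chi_0$ over $\fa P/2\fa P$ is negative. This sum is a product of local sums over the primes $\fq$ of $F$ dividing $2$.

We have $Q(x)=\Tr_{F/\Q}(\delta(t-\bar t)h(x,x))$, and $t-\bar t$ is a unit at $\fq$. Let $x_\fq$ generate the completion of $\fa P$ at $\fq$. Since $E/F$ is unramified there, the element $\delta(t-\bar t)h(x_\fq,x_\fq)$ generates the inverse different of $F_\fq$. So the local sum has the form
$$G_e=\sum_{y\in\cO/\fq^e\cO}\eta(y\bar y),\qquad e=e_\fq,$$
where $\eta$ is an additive character of $\cO_F/\fq^e$ which is non-trivial on every non-zero ideal. Let $q$ be the norm of $\fq$.

If $\fq$ splits, then $G_e=\sum_{y_1,y_2}\eta(y_1y_2)=q^e$.

If $\fq$ is inert, the norm is a surjective homomorphism on units. For $e=1$ this gives $G_1=1-(q+1)=-q$. For $e\geq2$ the units contribute zero and the multiples of $\fq$ contribute $q^2G_{e-2}$, where $G_0=1$. Hence $G_e=(-q)^e$.

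The product of the local sums is negative by Definition \ref{oddfield}.
\end{proof}

\begin{Def}
Let $\psi$ be a character of $\Lambda$. A theta datum $(\Pi,\chi)$ has \emph{type} $\psi$ if $\Lambda\subset\Pi$ and $\chi|_\Lambda=\chi_0\psi$. We call $\psi$ \emph{effective} if $\omega(\Pi,\chi)\neq0$ for some datum of type $\psi$.
\end{Def}

By Proposition \ref{equiv}, the set of effective characters is $\Gamma$-invariant.

\begin{Prop}\label{van}
Let $(\Pi,\chi)$ have type $\psi$, and let $P$ be a unimodular line such that $\psi$ is trivial on $\fa P$. Then the pull-back of $\omega(\Pi,\chi)$ to $H_P$ is zero.
\end{Prop}
\begin{proof}
Let $z\in H_P$. Then $P_\R$ and $P^\perp_\R$ are complex subspaces of $V_\R$, orthogonal for $H_z$, and $P_\R$ has its natural complex structure. Thus, for fixed $x\in P^\perp_\R$, the function $y\mapsto\vartheta_z(x+y)$ on $P_\R$ belongs to $\Theta(\fa P,\chi_0)$. By Lemma \ref{odd} it vanishes at $y=0$. Hence $\vartheta_z$ vanishes identically on $P^\perp_\R$.

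Let $w\in\C^n$ be tangent to $H_P$ at $z$, so that $(0,w)\in V_1$ is orthogonal to $P$. Its orthogonal projection $x$ to $\tilde z^\perp$ is still orthogonal to $P$. By \eqref{coord} we have $u_i(x)=w_i$ for $1\leq i\leq n$, and all other coordinates of $x$ are zero. So the value of \eqref{form} on $w$ is the derivative of $\vartheta_z$ at $0$ in the direction $x\in P_\R^\perp$, which is zero.
\end{proof}

Now fix an odd prime $p$ which splits completely in $E$ and write
$$p\cO=\fb\bar\fb,\qquad \fb=\fp_1\cdots\fp_d.$$

\begin{Prop}[Existence]\label{exist}
There is an effective character of $\Lambda$ which is trivial on $\fb\Lambda$.
\end{Prop}
\begin{proof}
By the normal form for alternating forms over $\Z$, there is a lattice $\Pi\supset\Lambda$ on which $\langle\,,\,\rangle$ is integral and unimodular. Fix $z\in\B$. Since $\fb\bar\fb=p\cO$, the alternating form is divisible by $p\geq3$ on $\fb\Lambda$. By Proposition \ref{lef} ii), some function in $\Theta(\fb\Lambda,\chi_0)$ has non-zero derivative at $0$ with respect to $u_1$. By Proposition \ref{lef} i) the same holds for a function in $\Theta(\Pi,\chi)$, where $\chi$ is a semicharacter of $\Pi$ which agrees with $\chi_0$ on $\fb\Lambda$. The values of $\chi$ are roots of unity, because $\fb\Lambda$ has finite index in $\Pi$. So $(\Pi,\chi)$ is a theta datum, its type is trivial on $\fb\Lambda$, and $\omega(\Pi,\chi)$ does not vanish at $z$.
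\end{proof}

\section{Heegner divisors and complete subvarieties}
We keep the prime $p$ and put
$$c=(p+1)^d.$$

\begin{Prop}\label{forms}
There are non-zero holomorphic one-forms $\omega_1,\dots,\omega_s$ on $\B$, with $s\leq c$, which are invariant under a subgroup of finite index in $\Gamma$ and such that on each mirror at least one of them pulls back to zero.
\end{Prop}
\begin{proof}
We may assume that $L$ is unimodular at $p$. Indeed $h$ pairs the completions of $V$ at $\fp_i$ and $\bar\fp_i$. Replacing each $L_{\bar\fp_i}$ by the dual of $L_{\fp_i}$ gives an integral lattice which contains $L$ and is unimodular at $p$. Its mirrors include those of $L$, and its isometry group is commensurable with $\Gamma$.

We have
$$\Lambda/\fb\Lambda=W_1\oplus\dots\oplus W_d,\qquad W_i=\Lambda/\fp_i\Lambda\cong\F_p^{\,n+1}.$$
A character of this group is given by a tuple $(\varphi_1,\dots,\varphi_d)$ of linear forms $\varphi_i\in W_i^*$. Call the set of indices with $\varphi_i\neq0$ its \emph{support}. The special unitary group of $L\otimes\Z_p$ is $\prod SL(L_{\fp_i})$. The group $SU(V)$ is simply connected and is not compact at $\sigma_1$. So, by strong approximation \cite[Theorem 7.12]{PR}, $SU(L)$ maps onto $\prod SL(W_i)$. Hence $\Gamma$ is transitive on the characters with given support. By Proposition \ref{exist} there is then a subset $S\subset\{1,\dots,d\}$, possibly empty, such that \emph{all} characters with support $S$ are effective.

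For each $i\in S$ choose a plane in $W_i^*$ and a non-zero vector on each of its $p+1$ lines. Let $\Psi$ be the set of tuples whose $i$-th entry is one of these vectors for $i\in S$ and is zero otherwise. It consists of $(p+1)^{|S|}\leq c$ effective characters. For each $\psi\in\Psi$ choose a non-zero form coming from a datum of type $\psi$. These forms are invariant under a subgroup of finite index by Proposition \ref{equiv}.

Let $P$ be any unimodular line. The image of $\fa P$ in $W_i$ is a line, so every plane in $W_i^*$ contains a non-zero linear form vanishing on it. Thus some $\psi\in\Psi$ is trivial on $\fa P$, and Proposition \ref{van} applies.
\end{proof}

\begin{Lem}\label{alb}
Let $\omega\neq0$ be a holomorphic one-form on a smooth projective variety $Z$. Let $Z_1,\dots,Z_m\subset Z$ be irreducible subvarieties such that $\omega$ pulls back to zero on their smooth loci. Then there is a non-constant morphism from $Z$ to an abelian variety which maps each $Z_k$ to a point.
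\end{Lem}
\begin{proof}
Let $\widetilde Z_k$ be a resolution of $Z_k$ and let $A_0\subset\Alb(Z)$ be the sum of the images of the abelian varieties $\Alb(\widetilde Z_k)$. The morphism $Z\to\Alb(Z)/A_0$ is constant on each $Z_k$. The invariant form on $\Alb(Z)$ which corresponds to $\omega$ vanishes on $A_0$. Hence $\omega$ is the pull-back of a form on $\Alb(Z)/A_0$, and the morphism is not constant.
\end{proof}

\begin{Thm}\label{main}
Let $E$ be an odd CM field of degree $2d$, let $p$ be an odd prime which splits completely in $E$, and let $c=(p+1)^d$. Let $L$ be any integral hermitian $\cO$-lattice of signature $(n,1)$, $n\geq2$.
\begin{itemize}
\item[1)] There are a finite cover $X=\B/\Gamma'$ of $\cM$ and at most $c$ non-constant morphisms from $\overline X$ to abelian varieties, such that each irreducible component of the inverse image of $\cD$ is mapped to a point by one of them.
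\item[2)] Every point in a non-empty Zariski open subset of $\cM$ lies on a complete irreducible subvariety $Y\subset\cM\setminus\cD$ with
$$\codim Y\leq\begin{cases}c&\text{if }d>1,\\ c+1&\text{if }d=1.\end{cases}$$
\end{itemize}
\end{Thm}
\begin{proof}
1) Let $\omega_1,\dots,\omega_s$ be as in Proposition \ref{forms}, and let $\Gamma'\subset\Gamma$ be a neat subgroup of finite index which fixes them. By Lemma \ref{ext} they define holomorphic forms on $\overline X$. The inverse image of $\cD$ in $X$ has finitely many components, and each is the image of a mirror. Let $D_i\subset\overline X$ be the closure of the union of the components on which $\omega_i$ pulls back to zero. Then $D_1\cup\dots\cup D_s$ contains the inverse image of $\cD$. Lemma \ref{alb} gives non-constant morphisms
$$f_i:\overline X\longrightarrow A_i$$
to abelian varieties, such that the sets $f_i(D_i)$ are finite.

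2) The points $x\in X$ with $f_i(x)\notin f_i(D_i)$ for all $i$ form a non-empty Zariski open set, whose image in $\cM$ is open. Let $x$ be such a point. Choose a hypersurface section $G_i$ of $A_i$ which contains $f_i(x)$ and misses the finite set $f_i(D_i)$. The closed subset
$$Z=f_1^{-1}(G_1)\cap\dots\cap f_s^{-1}(G_s)\subset\overline X$$
contains $x$, is locally defined by $s$ equations, and meets no $D_i$. If $d=1$ we intersect $Z$ further with the inverse image of a hypersurface section of $\cM^*$ which contains the image of $x$ and no cusp.

An irreducible component of $Z$ through $x$ is now a complete subvariety of $X$. Its codimension is at most $s$ if $d>1$ and at most $s+1$ if $d=1$. Its image $Y$ under the finite map $X\to\cM$ has the required properties.
\end{proof}

\begin{Cor}
Assume that $n\geq c+2$. Then:
\begin{itemize}
\item[i)] the automorphic line bundle $\mathcal L$ satisfies $c_1(\mathcal L)^{n-c-1}\neq0$ in $H^*(\cM\setminus\cD,\Q)$;
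\item[ii)] $\cM\setminus\cD$ is not a union of fewer than $n-c$ affine open subsets;
\item[iii)] no meromorphic automorphic form of non-zero weight, for any subgroup of finite index in $\Gamma$, has all its zeros and poles on mirrors.
\end{itemize}
\end{Cor}
\begin{proof}
The variety $Y$ is projective of dimension at least $n-c-1\geq1$, and $\mathcal L$ is ample on it. This gives i). A projective variety of dimension $r$ is not a union of $r$ affine open subsets, which gives ii). A form as in iii) would trivialize a non-zero power of $\mathcal L$ on a finite cover of $Y$.
\end{proof}

\begin{Rem}\ \\
i) If $Y$ passes through a very general point, it is contained in no proper Shimura subvariety of $\cM$.\\
ii) The proof needs both the splitting $L=P\oplus P^\perp$ and the parity condition on $E$. We prove nothing about other Heegner divisors or other fields. In particular the theorem does not cover the Gaussian lattice of \cite{K}, and it gives no new complete families of smooth curves. We do not know the optimal value of the constant.
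\end{Rem}

\section{Examples}
\subsection{Some odd fields}
A CM field in which $2$ remains prime is odd. The table lists four such fields with the bound of Theorem \ref{main}.
$$\begin{array}{l|c|c|c}
E&\cM&p&\codim Y\leq\\ \hline
\Q(\sqrt{-11})&\text{non-compact}&3&5\\
\Q(\sqrt{-3})&\text{non-compact}&7&9\\
\text{quartic subfield of }\Q(e^{2\pi i/13})&\text{compact}&3&16\\
\Q(e^{2\pi i/5})&\text{compact}&11&144
\end{array}$$
In each case one may take $L=\cO^{n+1}$ with the diagonal form $(a,1,\dots,1)$, where $a\in\cO_F$ is negative at exactly one real place. Then $n$ mirrors meet transversally at one point.

\subsection{Unimodular Eisenstein lattices}
Let $\zeta=e^{2\pi i/3}$ and $\cO=\Z[\zeta]$. We take $\fa=\cO$, $\delta=1/\sqrt{-3}$ and $t=-\zeta$. Then $r_1=2/\sqrt3$ and
$$\chi_0(x)=(-1)^{h(x,x)}.$$
Let $L_n=\cO^{n+1}$ have the form $(-1,1,\dots,1)$ in the basis $e_0,\dots,e_n$. The pair $(L_n,\chi_0)$ is a theta datum of trivial type. By Proposition \ref{van}, the form
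$$\omega^{(n)}=\omega(L_n,\chi_0)$$
pulls back to zero on \emph{every} mirror. We show that it is non-zero for $n\equiv2\pmod6$.

\begin{Lem}\label{two}
The form $\omega^{(2)}$ is not zero.
\end{Lem}
\begin{proof}
Use the symplectic basis $\lambda_0=\bar\zeta e_0$, $\lambda_1=\zeta e_1$, $\lambda_2=\zeta e_2$, $\mu_i=e_i$. By \eqref{coord},
$$\Omega_2=J+N,\qquad \Omega_1=\zeta J+\bar\zeta N,$$
where
$$J=\begin{pmatrix}-1&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
N=\begin{pmatrix}0&z_1&z_2\\-z_1&0&0\\-z_2&0&0\end{pmatrix}.$$
Up to terms of order two in $z$, the matrix $\tau$ therefore has diagonal entries $\zeta$, and $\tau_{0i}=(\zeta-\bar\zeta)z_i$, $\tau_{12}=0$.

The semicharacter $\chi_0$ equals $-1$ on the three non-zero classes of each $\cO e_i/2\cO e_i$. So for $z=0$ we have $\theta[a,b]=\theta_1(v_0)\theta_1(v_1)\theta_1(v_2)$, where $\theta_1$ is the odd theta function of $\C/\cO$, which has a simple zero at $0$. In particular the gradient of $\theta[a,b]$ at $v=0$ vanishes for $z=0$. The heat equation
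$$2\pi i\,\frac{\partial\theta}{\partial\tau_{jk}}=\frac{\partial^2\theta}{\partial v_j\partial v_k},\qquad j\neq k,$$
shows that, up to terms of order two,
$$\frac{\partial\theta}{\partial v_1}(\tau,0)=\frac{\theta_1'(0)^3}{2\pi i}\,\tau_{02},\qquad
\frac{\partial\theta}{\partial v_2}(\tau,0)=\frac{\theta_1'(0)^3}{2\pi i}\,\tau_{01}.$$
Hence the linear part of $\omega^{(2)}$ is a non-zero multiple of $z_2\,dz_1+z_1\,dz_2$.
\end{proof}

Let $K$ be the Coxeter--Todd lattice \cite{CS}. It is a positive definite unimodular $\cO$-lattice of rank $6$, with no vectors of norm $1$ and $756$ vectors of norm $2$.

\begin{Lem}\label{ct}
The generator of $\Theta(K,\chi_0)$ does not vanish at $0$.
\end{Lem}
\begin{proof}
For a positive definite unimodular $\cO$-lattice $M$ put $\phi_M(q)=\sum_{x\in M}q^{h(x,x)}$, and let $q_0=-e^{-\pi/\sqrt3}$. By Lemma \ref{poinc}, $\phi_M(q_0)$ is the value at $0$ of a function in $\Theta(M,\chi_0)$. In particular $\phi_\cO(q_0)=0$ by Lemma \ref{odd}. We have the known identity
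$$\phi_K=\phi_\cO^6-36\,q\prod_{m\geq1}(1-q^m)^6(1-q^{3m})^6.$$
Indeed both sides are modular forms of weight $6$ for $\Gamma_0(3)$ and begin with $1+756q^2$, and such a form is determined by its terms up to $q^2$. The product has no zeros for $|q|<1$, so $\phi_K(q_0)\neq0$.
\end{proof}

\begin{Thm}\label{eis}
Let $L=L_n$ with $n\equiv2\pmod6$. Then:
\begin{itemize}
\item[1)] on a finite cover of $\cM$, a single non-constant morphism to an abelian variety maps the whole inverse image of $\cD$ to a finite set;
\item[2)] the general point of $\cM\setminus\cD$ lies on a complete subvariety of $\cM\setminus\cD$ of codimension at most $2$;
\item[3)] the union of the mirrors in $\B$ has infinitely many connected components.
\end{itemize}
\end{Thm}
\begin{proof}
Write $n=2+6k$. An indefinite unimodular $\cO$-lattice is determined by its signature \cite{Al}, so
$$L_n\cong L_2\oplus K^{\oplus k}.$$
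Choose the coordinates and the symplectic basis according to this decomposition. On the two-dimensional ball orthogonal to $K^{\oplus k}$ the period matrices are block diagonal. There the function \eqref{norm} is the product of the corresponding function for $L_2$ and of $k$ copies of a generator of $\Theta(K,\chi_0)$. By Lemma \ref{ct}, the pull-back of $\omega^{(n)}$ to this ball is a non-zero multiple of $\omega^{(2)}$. Hence $\omega^{(n)}\neq0$ by Lemma \ref{two}. The proof of Theorem \ref{main} now applies with $s=1$ and gives 1) and 2).

The form $\omega^{(n)}$ is holomorphic on the projective variety $\overline X$, so it is closed and has a non-zero period. Let $\Phi$ be a primitive of it on $\B$. Then $\Phi$ is constant on each mirror, hence on each connected component of their union, which is locally finite. Since $\Gamma'$ maps onto $\pi_1(\overline X)$, there is $\gamma\in\Gamma'$ with $\Phi\circ\gamma=\Phi+\rho$ for a constant $\rho\neq0$. For any mirror $H$, the mirrors $\gamma^mH$, $m\in\Z$, lie in distinct components. This proves 3).
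\end{proof}

Thus the construction which gives the affine moduli space of smooth cubic surfaces for $n=4$ gives, for $n=8$, a variety with a complete sixfold through its general point.

\appendix
\section{Theta functions}
Our reference is \cite[Chapters 2--4 and 8]{BL}. Let $W$ be a complex vector space of dimension $g$ with a positive definite hermitian form $H$, and let $\Pi\subset W$ be a lattice on which $\im H$ is integral. A \emph{semicharacter} of $\Pi$ is a map $\chi$ to the unit circle with
$$\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)(-1)^{\im H(\lambda,\mu)}.$$
It defines a factor of automorphy
$$\alpha(\lambda,x)=\chi(\lambda)\exp\Big(\pi H(x,\lambda)+\frac\pi2H(\lambda,\lambda)\Big)$$
and an ample line bundle on $W/\Pi$, which determines $H$ and $\chi$. Its space of sections is the space $\Theta(\Pi,\chi)$ of holomorphic functions on $W$ with $\vartheta(x+\lambda)=\alpha(\lambda,x)\vartheta(x)$.

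\begin{Prop}\label{lef}\ \\
i) Let $\Pi_1\subset\Pi$ have finite index and let $\chi_1$ be a semicharacter of $\Pi_1$. Then $\Theta(\Pi_1,\chi_1)=\bigoplus\Theta(\Pi,\chi)$, where $\chi$ runs over the semicharacters of $\Pi$ which extend $\chi_1$.\\
ii) Assume that $\im H$ is divisible on $\Pi$ by an integer $p\geq3$. Then, for every non-zero $w\in W$, some $\vartheta\in\Theta(\Pi,\chi)$ has non-zero derivative at $0$ in the direction $w$.
\end{Prop}
\begin{proof}
An extension of $\chi_1$ exists, and it defines an action of the finite abelian group $\Pi/\Pi_1$ on $\Theta(\Pi_1,\chi_1)$. The sum in i) is the decomposition into eigenspaces. In ii) the line bundle is the $p$-th power of an ample one, so it is very ample by the theorem of Lefschetz \cite[Theorem 4.5.1]{BL}. In particular its sections separate tangent vectors.
\end{proof}

\begin{Lem}\label{poinc}
The space $\Theta(\Pi,\chi)$ contains a function whose value at $0$ is
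$$\sum_{\lambda\in\Pi}\chi(\lambda)^{-1}\exp\Big(-\frac\pi2H(\lambda,\lambda)\Big).$$
\end{Lem}
\begin{proof}
The series $\sum_\lambda\alpha(\lambda,x)^{-1}$ converges locally uniformly. It belongs to $\Theta(\Pi,\chi)$ by the cocycle relation $\alpha(\lambda+\mu,x)=\alpha(\lambda,x+\mu)\alpha(\mu,x)$.
\end{proof}

Assume now that $\im H$ is unimodular on $\Pi$ and that the values of $\chi$ are roots of unity. Choose a symplectic basis with $\im H(\lambda_i,\mu_j)=\delta_{ij}$. Let $v$ be the coordinates on $W$ in the basis $\mu_1,\dots,\mu_g$, and let $\tau$ be the matrix whose columns are the coordinates of the $\lambda_i$. Then $\tau$ belongs to the Siegel upper half space. There is a \emph{characteristic} $(a,b)\in\Q^{2g}$, unique modulo $\Z^{2g}$, such that
$$\chi(\tau m+l)=\exp\big(\pi i\,m\cdot l+2\pi i(a\cdot l-b\cdot m)\big),\qquad m,l\in\Z^g.$$
The space $\Theta(\Pi,\chi)$ has dimension one. It is spanned by the product of $\exp(\frac\pi2\,{}^tv(\im\tau)^{-1}v)$ and
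$$\theta[a,b](\tau,v)=\sum_{m\in\Z^g}\exp\big(\pi i\,{}^t(m+a)\tau(m+a)+2\pi i(m+a)\cdot(v+b)\big).$$

\begin{Lem}\label{parity}
If $\chi$ takes values $\pm1$, the functions in $\Theta(\Pi,\chi)$ are odd if and only if the sum of $\chi$ over $\Pi/2\Pi$ is negative.
\end{Lem}
\begin{proof}
Here $2a,2b\in\Z^g$. The sum equals $2^g(-1)^{4a\cdot b}$, and the parity of $\theta[a,b]$ is $(-1)^{4a\cdot b}$.
\end{proof}

\begin{Prop}[Theta transformation formula, {\cite[8.6.1]{BL}}]\label{transf}
Let $a,b\in\Q^g$ and $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp_{2g}(\Z)$. Put
$$\tau'=(A\tau+B)(C\tau+D)^{-1},\qquad v'={}^t(C\tau+D)^{-1}v,$$
and fix a holomorphic square root of $\det(C\tau+D)$. There are $a',b'\in\Q^g$ and a root of unity $\kappa$, independent of $\tau$ and $v$, such that
$$\theta[a',b'](\tau',v')=\kappa\det(C\tau+D)^{1/2}\exp\big(\pi i\,{}^tv(C\tau+D)^{-1}Cv\big)\,\theta[a,b](\tau,v).$$
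\end{Prop}

\begin{thebibliography}{AMRT}
\bibitem[Al]{Al} D. Allcock, \emph{New complex- and quaternion-hyperbolic reflection groups}, Duke Math. J. 103 (2000).
\bibitem[ACT]{ACT} D. Allcock, J. Carlson, D. Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. 11 (2002).
\bibitem[A]{A} M. Artebani, \emph{Heegner divisors in the moduli space of genus three curves}, arXiv:math/0510199.
\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem[BKPS]{BKPS} R. Borcherds, L. Katzarkov, T. Pantev, N. Shepherd-Barron, \emph{Families of $K3$ surfaces}, J. Algebraic Geom. 7 (1998).
\bibitem[CS]{CS} J. Conway, N. Sloane, \emph{The Coxeter--Todd lattice, the Mitchell group, and related sphere packings}, Math. Proc. Cambridge Philos. Soc. 93 (1983).
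\bibitem[DM]{DM} O. Debarre, E. Macr\`i, \emph{Complete curves in the moduli space of polarized $K3$ surfaces and hyper-K\"ahler manifolds}, arXiv preprint, 2021.
\bibitem[Di]{Di} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\mathcal M_g$}, Duke Math. J. 51 (1984).
\bibitem[Fl]{Fl} L. Flapan, \emph{Complete families of indecomposable non-simple abelian varieties}, arXiv:1906.10803.
\bibitem[GMST]{GMST} S. Grushevsky, G. Mondello, R. Salvati Manni, J. Tsimerman, \emph{Compact subvarieties of the moduli space of complex abelian varieties}, arXiv:2404.06009.
\bibitem[Ka]{Ka} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977).
\bibitem[K]{K} S. Kond\=o, \emph{A complex hyperbolic structure for the moduli space of curves of genus three}, J. Reine Angew. Math. 525 (2000).
\bibitem[Lo]{Lo} E. Looijenga, \emph{Compactifications defined by arrangements, I: the ball quotient case}, Duke Math. J. 118 (2003).
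\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[Sh]{Sh} G. Shimura, \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan 31 (1979).
\end{thebibliography}
\end{document}
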